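\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=7em]{geometry}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rmM}{\mathrm{M}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rT}{{}^{\mathrm t}\hspace{-0.08em}}
\newcommand{\Ab}{\overline{\mathcal A}_g}
\renewcommand{\pmod}[1]{\;(\mathrm{mod}\,#1)}

\begin{document}

\title{The structure of Siegel modular forms modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give generators for the ideal of all congruences modulo $p^m$ among Siegel modular forms of degree $g$, for every $g$, every prime $p$, and every $m$. This removes the hypothesis $p\ge g+3$ from the structure theorem of Raum and Richter and extends it to prime powers. For odd $p$ we also find the minimal number of generators. In addition, we show that classical and geometric forms of level one have the same Fourier series modulo every prime.
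\end{abstract}
\maketitle

\section{Introduction and statement of main results}

Swinnerton-Dyer \cite{SwD} proved that all congruences modulo a prime $p\ge5$ between elliptic modular forms of different weights come from $E_{p-1}\equiv1\pmod p$. This is the starting point of Serre's theory of $p$-adic modular forms \cite{Se}. New congruences appear modulo higher powers of $p$, and Katz \cite{Ka} found generators for them by means of the formal group of an elliptic curve. For Siegel modular forms modulo $p$, Nagaoka \cite{Na1,Na2} treats degree $2$. Raum and Richter \cite[Theorem 1.1]{RR} treat degree $g$ when $p\ge g+3$. They show that the only relation is $\Psi_{p-1}\equiv1\pmod p$, where $\Psi_{p-1}$ is the form of weight $p-1$ constructed by B\"ocherer and Nagaoka \cite{BN1}. Their proof also applies when $p\equiv1\pmod4$, since $\Psi_{p-1}$ then exists in all degrees. Modulo $p^m$, Ichikawa \cite{Ich} and B\"ocherer and Nagaoka \cite{BN2} compare the weights of two congruent forms. Here we determine all congruences among any number of forms, with no restriction on the degree, the prime, or the exponent.

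We need some notation. Let $g,m\ge1$ and let $p$ be a prime. Write $\rmM_k=\rmM_k^{(g)}(\ZZ_{(p)})$ for the module of Siegel modular forms of degree $g$, weight $k$, and level one with $p$-integral rational Fourier coefficients, and set $\rmM_\bullet=\bigoplus_k\rmM_k$. The Fourier series of an element of $\rmM_\bullet$ is the sum of the series of its components. The reductions of these series modulo $p^m$ form the ring
\[
\rmM^{(g)}_\bullet(\ZZ/p^m)\cong\rmM_\bullet/I_m,\qquad I_m:=\{\Phi\in\rmM_\bullet:\Phi\equiv0\pmod{p^m}\}.
\]

Suppose first that $p$ is odd. In Section \ref{sec:tower} we glue two copies (if $p\equiv1\pmod4$) or four copies (if $p\equiv3\pmod4$) of the root lattice $A_{p^i-1}$ to an even unimodular lattice $L_i$. Let $\vartheta_i$ be its theta series of degree $g$. Put $[t]:=1+p+\dots+p^{t-1}$, and define $r_0,r_1,\ldots\in\rmM_\bullet$ by
\begin{equation}\label{eq:r}
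r_i:=p^{[i+1]-i-1}(\vartheta_{i+1}-1)-\sum_{t=1}^{i}p^{[t]-t}\,r_{i-t}^{\,p^t}.
\end{equation}
Thus $r_0=\vartheta_1-1$ and $r_1=p^{p-1}(\vartheta_2-1)-(\vartheta_1-1)^p$. If $j=\sum_i j_ip^i$ with $0\le j_i<p$, set
\[
R_j:=\prod_i r_i^{\,j_i},\qquad \nu(j):=\ord_p\big((pj)!\big).
\]

\begin{theorem}\label{thm:main}
Let $p$ be odd, let $g$ and $m$ be arbitrary, and let $n$ be the least integer with $p^m\mid(pn)!$.
\begin{enumerate}[a)]
\item If $p\equiv1\pmod4$, then
\[
\rmM^{(g)}_\bullet(\ZZ/p^m)\cong\big(\rmM_\bullet\otimes\ZZ/p^m\big)\big/\big\langle p^{m-\nu(1)}R_1,\ \dots,\ p^{m-\nu(n-1)}R_{n-1},\ R_n\big\rangle .
\]
\item If $p\equiv3\pmod4$, the same holds with the additional relation $(1-\Psi)^m$. Here $\Psi\equiv1\pmod p$ is any form of weight $v(p-1)$ with $v$ odd. Such a form exists for every odd $v>g/(p-2)$.
\item The ideal of relations $I_m/p^m\rmM_\bullet$ can be generated by $n$ elements and by no fewer, with one exception: if $m=1$ and no form of weight $p-1$ is congruent to $1$ modulo $p$, then the minimal number of generators is $2$. The exception occurs whenever $m=1$, $p\equiv3\pmod4$, and $g>2p-2$.
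\end{enumerate}
\end{theorem}

For $m=1$ and $p\ge g+3$ one may take $v=1$, and one recovers the theorem of Raum and Richter. By part c), their description by a single relation is false in large degree for every $p\equiv3\pmod4$. We do not decide which degrees $p-2\le g\le2p-2$ are exceptional, and the presentation in b) does not depend on this. The prime $2$ requires relations between forms of odd and even weight, and it is settled in Theorem \ref{thm:two}. Theorem \ref{thm:module} shows that our relations also generate the congruences among vector-valued forms of any level prime to $p$.

The recursion \eqref{eq:r} is modeled on the one that Katz uses in degree one. The theta series $\vartheta_i$ replace the coefficients of his formal group, and as a result the $R_j$ are given by the same formulas in every degree. Our proof that there are no further relations also gives the sharp bound for the range of weights in a congruence.

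\begin{corollary}\label{cor:weights}
Let $p$, $m$, and $n$ be as in Theorem \ref{thm:main}. Suppose that $\sum_{k=k'}^{k''}\Phi_k\equiv0\pmod{p^m}$, where $\Phi_k\in\rmM_k$ and some $\Phi_k\not\equiv0\pmod p$. Then $k''-k'\ge n(p-1)$. Equality occurs for all $g$, $p$, and $m$.
\end{corollary}

Our second main result restores the description by a single relation for all primes. Let $\rmG_k(R)$ be the module of geometric Siegel modular forms of degree $g$, weight $k$, and level one over a ring $R$ (see Section \ref{sec:geometric}). Let $A\in\rmG_{p-1}(\FF_p)$ be the Hasse invariant, whose Fourier series is $1$.

\begin{theorem}\label{thm:geometric}
For every prime $p$ and every degree $g$, Fourier expansion induces an isomorphism
\[
\rmG_\bullet(\FF_p)/\langle1-A\rangle\cong\rmM^{(g)}_\bullet(\FF_p),
\]
and this ring is an integrally closed domain. Moreover, if $p$ is odd or $k$ is even, then every element of $\rmG_k(\ZZ/p^m)$ has the same Fourier series as the reduction of a form in some $\rmM_{k'}$.
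\end{theorem}

The kernel of Fourier expansion on $\rmG_\bullet(\FF_p)$ is known (see Weissauer \cite{We}), and the point of Theorem \ref{thm:geometric} is the image. The standard argument lifts a form in an auxiliary level and then averages. It needs $p>2g+1$, while ours applies to all $p$.

The paper has two parts. Section \ref{sec:theta} produces congruences. We construct the lattices $L_i$ in Section \ref{sec:tower}, the form $\Psi$ in Section \ref{sec:one}, and the relations $R_j$ in Section \ref{sec:relations}. Section \ref{sec:siegel} shows that there are no others. In Section \ref{sec:weights} we bound the weights in a congruence by restricting Fourier--Jacobi coefficients to torsion points. In Section \ref{sec:structure} we prove Theorem \ref{thm:main} and Corollary \ref{cor:weights}. Section \ref{sec:two} treats $p=2$, Section \ref{sec:geometric} contains the proof of Theorem \ref{thm:geometric}, and Section \ref{sec:examples} gives examples.

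\section{Theta series}\label{sec:theta}

\subsection{Preliminaries}
From now on $p$ is any prime. Set
\[
(h,e,s):=\begin{cases}(p-1,\,1,\,1)&\text{if }p\equiv1\pmod4,\\ (p-1,\,1,\,2)&\text{if }p\equiv3\pmod4,\\ (2,\,3,\,4)&\text{if }p=2.\end{cases}
\]
Then $\{a^h:a\in\ZZ_p^\times\}=1+p^e\ZZ_p$. Define
\[
\nu(j):=ej+\ord_p(j!),\qquad n(m):=\min\{j\ge0:\nu(j)\ge m\}.
\]
For odd $p$ this agrees with the notation of Theorem \ref{thm:main}. The function $\nu$ is strictly increasing. By Legendre's formula, $\nu(p^i)=ep^i+[i]$, and
\begin{equation}\label{eq:nu}
\nu(p^i)-p^t\nu(p^{i-t})=[t],\qquad \nu\Big(\sum_i j_ip^i\Big)=\sum_i j_i\,\nu(p^i)\quad(0\le j_i<p).
\end{equation}

We write Fourier series as $\Phi(Z)=\sum_{T\ge0}c(\Phi;T)e^{2\pi i\tr(TZ)}$. A congruence modulo $p^m$ always refers to Fourier series. Membership in $p^m\rmM_\bullet$ is stronger, since it means that each homogeneous component vanishes modulo $p^m$. Let $\rmM^+\subseteq\rmM_\bullet$ be the subring spanned by the forms of even weight.

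The theta series of a positive definite even lattice $L$ is $\theta_L(Z)=\sum_{x\in L^g}e^{\pi i\tr((x,x)Z)}$, where $(x,x)$ is the Gram matrix of the $g$-tuple $x$. If $L$ is unimodular of rank $2k$, then $\theta_L\in\rmM_k$. If $L$ has rank $2k\equiv0\pmod4$, level $p$, and square determinant, then $\theta_L$ has weight $k$ and trivial character on $\Gamma_0(p)$. See Freitag \cite{Fr} for background.

\subsection{A tower of unimodular lattices}\label{sec:tower}
Counting orbits of lattice automorphisms is a well-known source of congruences between theta series (see \cite{BN1,Sk}). We apply it to a sequence of lattices in which each member is, up to scaling, a fixed lattice of the next.

\begin{proposition}\label{prop:tower}
There are even unimodular lattices $L_i\supseteq A_{p^i-1}^{2s}$ of rank $2s(p^i-1)$, for $i\ge0$, whose theta series $\vartheta_i$ satisfy $\vartheta_0=1$ and
\begin{equation}\label{eq:tower}
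\vartheta_i(Z)\equiv\vartheta_{i-1}(pZ)\pmod{p^i}
\end{equation}
in every degree. In particular $\vartheta_i\equiv1\pmod p$. If $p=2$, then $\vartheta_i\equiv1\pmod{16}$.
\end{proposition}

\begin{proof}
Let $\Lambda=\ZZ^{2s}$ with the standard inner product. We first choose a totally isotropic subspace $V\subset\Lambda\otimes\QQ_p$ of dimension $s$. For odd $p$ it exists because $\Lambda$ is unimodular and $(-1)^s$ is a square in $\ZZ_p$.

For $p=2$, let $\zeta=e^{\pi i/4}$. Identify $\Lambda$ with the order $\ZZ[\zeta]\oplus\ZZ[\zeta]\mathbf j$ in the Hamilton quaternions $B$ over $\QQ(\sqrt2)$, with $(x,x)=\frac12\operatorname{Tr}_{\QQ(\sqrt2)/\QQ}(x\bar x)$. The group $Q=\langle\zeta,\mathbf j\rangle$ of order $16$ acts on $\Lambda$ isometrically by left multiplication, and it acts freely on $B\setminus\{0\}$. Every quadratic extension of $\QQ_2$ splits the Hamilton quaternions, so $B\otimes\QQ_2$ is the algebra of $2\times2$ matrices over $\QQ_2(\sqrt2)$. Let $V$ be a minimal left ideal. It is $Q$-stable, it has dimension $4$ over $\QQ_2$, and its elements have reduced norm $0$.

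In all cases, $U:=V\cap(\Lambda\otimes\ZZ_p)$ is a direct summand of rank $s$. Put $q=p^i$ and $C_i:=\Lambda\cap(U+q\Lambda\otimes\ZZ_p)$, so that $[C_i:q\Lambda]=q^s$. For $x=(x_a)_{a\in\ZZ/q}\in\Lambda^q$, write $y=\sum_a x_a$ and $x^\circ=(x_a-y/q)_a$. Define
\[
L_i:=\{x^\circ:x\in\Lambda^q,\ y\in C_i\}.
\]
Then $L_0=0$. Let $i\ge1$. If $y=y_0+qz$ with $y_0\in U$, then $(y,y)/q=2(y_0,z)+q(z,z)$. Hence $(y,y)/q$ is an integer, and it is even if $p=2$. Since $\sum_a(x_a,x_a)\equiv(y,y)\pmod2$, we get
\[
(x^\circ,x^\circ)=\sum_a(x_a,x_a)-\frac{(y,y)}{q}\equiv(q-1)\frac{(y,y)}{q}\equiv0\pmod2 .
\]
So $L_i$ is even. The map $x^\circ\mapsto y$ is a well-defined surjection $L_i\to C_i/q\Lambda$. Its kernel is $\{x\in\Lambda^q:y=0\}\cong A_{q-1}^{2s}$, which has determinant $q^{2s}$. Therefore $L_i$ is unimodular.

The group $\ZZ/q$ acts on $L_i$ by shifting indices. A vector $x^\circ$ is fixed by the subgroup of order $p$ if and only if $x$ is the $p$-fold repetition of some $x'\in\Lambda^{q/p}$. In that case $y=py'$, and $x^\circ$ is the $p$-fold repetition of $x'^\circ$. Since $U$ is a direct summand, $py'\in C_i$ is equivalent to $y'\in C_{i-1}$. The fixed lattice is thus $L_{i-1}$ with its form multiplied by $p$. Every $g$-tuple that is not contained in the fixed lattice has an orbit of length $q$. This proves \eqref{eq:tower}.

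If $p=2$, then $Q$ preserves $C_i$ and acts freely on the nonzero vectors of $L_i\subset B^q$. Hence $\vartheta_i\equiv1\pmod{16}$.
\end{proof}

\subsection{Modular forms congruent to $1$}\label{sec:one}
The weights of the $\vartheta_i$ are divisible by $4$. We reach the other multiples of $h$ with the trace construction of B\"ocherer and Nagaoka. For odd $p$ and $v=1$ the next proposition is their theorem \cite{BN1}.

\begin{proposition}\label{prop:one}
Let $v>g/(p-2)$ if $p$ is odd, and $v\ge g+3$ if $p=2$. Then there is a $\Psi\in\rmM_{hv}$ with $\Psi\equiv1\pmod{p^e}$.
\end{proposition}

\begin{proof}
For odd $p$, let $K$ be the sum of $2v$ copies of the dual lattice $A_{p-1}^*$, with its form multiplied by $p$. For $p=2$, let $K=D_4^v$. Then $K$ is even, of rank $2hv$, level $p$, and determinant $p^{2d}$, where $d=v(p-2)$ or $d=v$, respectively. Our hypothesis says that $d\ge g+e$. A group of order $p^e$ acts on $K$ by isometries, freely on the nonzero vectors of $K\otimes\QQ$. It is the group of cyclic shifts if $p$ is odd, and the quaternion group acting on the Hurwitz order $D_4$ if $p=2$.

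We take the trace of $\theta_K$ from $\Gamma_0(p)$ to $\mathrm{Sp}_g(\ZZ)$. By the Bruhat decomposition (see \cite[Section 2.4]{BN3}), the cosets are represented by
\[
\omega_j\begin{pmatrix}1&S\\0&1\end{pmatrix}\begin{pmatrix}D&0\\0&\rT D^{-1}\end{pmatrix},\qquad0\le j\le g.
\]
Here $\omega_j$ is the involution in the last $j$ coordinates, and $S$ runs modulo $p$ through the integral symmetric matrices supported in the lower right $j\times j$ block. The matrix $D$ runs through a finite subset of $\mathrm{SL}_g(\ZZ)$, which is $\{1\}$ if $j=g$. Poisson summation gives
\[
\theta_K\big|_{hv}\,\omega_j=\pm p^{-dj}\sum_{x\in K^{g-j}\times(K^*)^j}e^{\pi i\tr((x,x)Z)}.
\]
The sum over $S$ keeps exactly those $x$ whose Gram matrix is integral with even diagonal, and it multiplies their terms by $p^{j(j+1)/2}$. The matrices $D$ permute the exponents. The trace therefore equals
\[
\sum_{j=0}^g\pm p^{a_j}G_j,\qquad a_j=\tfrac{j(j+1)}2-dj,
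\]
where the $G_j$ have integral coefficients. The series $G_g$ counts the $x\in(K^*)^g$ with even integral Gram matrix, so the free action gives $G_g\equiv1\pmod{p^e}$. Finally, $a_{j-1}-a_j=d-j\ge e$ for $1\le j\le g$. Dividing the trace by $\pm p^{a_g}$ yields $\Psi$.
\end{proof}

\subsection{The relations $R_j$}\label{sec:relations}
If $p\not\equiv1\pmod4$, fix an odd $v$ and a form $\Psi\in\rmM_{hv}$ with $\Psi\equiv1\pmod{p^e}$. To treat all primes together, set
\[
(\Theta,\Xi):=\begin{cases}(\vartheta_1,\vartheta_1)&\text{if }p\equiv1\pmod4,\\ (\vartheta_1,\Psi)&\text{if }p\equiv3\pmod4,\\ (\Psi,\vartheta_1)&\text{if }p=2.\end{cases}
\]
Both forms are congruent to $1$ modulo $p$. Their weights are $hu$ and $hu'$, where $(u,u')$ is $(1,1)$, $(2,v)$, or $(v,2)$, respectively. In each case $p\nmid u$ and $\gcd(u,u')=1$.

For odd $p$ put $w_i:=(\vartheta_{i+1}-1)/p$. For $p=2$ put
\[
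w_0:=\frac{\Psi-1}{8}+\frac{\vartheta_4^v-\Psi^{30}}{16},\qquad w_i:=\frac{\vartheta_{i+4}-1}{16}\quad(i\ge1).
\]
The second summand of $w_0$ lies in $\rmM_{60v}$. Moreover, $(\Psi^{30}-1)/16\equiv(\Psi-1)/8\pmod2$ and $v$ is odd, so $w_0\equiv(\vartheta_4-1)/16\pmod2$. For every $p$, Proposition \ref{prop:tower} now shows that the $w_i$ have $p$-integral Fourier series, and we have
\begin{equation}\label{eq:w}
w_i(Z)\equiv w_{i-1}(pZ)\pmod{p^i}\quad(i\ge1),\qquad p^ew_0\in\Theta-1+p\rmM^+ .
\end{equation}
Define
\begin{equation}\label{eq:rgeneral}
r_i:=p^{\nu(p^i)-i}\,w_i-\sum_{t=1}^ip^{[t]-t}\,r_{i-t}^{\,p^t},\qquad R_j:=\prod_i r_i^{\,j_i},
\end{equation}
where the $j_i$ are the digits of $j$ in base $p$. For odd $p$ this is \eqref{eq:r}.

\begin{proposition}\label{prop:R}
For all $j\ge0$ we have
\[
R_j\in\pm(\Theta-1)^j+p\rmM^+\qquad\text{and}\qquad R_j\equiv0\pmod{p^{\nu(j)}}.
\]
\end{proposition}

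\begin{proof}
By \eqref{eq:w}, $r_0\in\Theta-1+p\rmM^+$. Let $i\ge1$. Then $\nu(p^i)-i\ge ep$, so the first term of $r_i$ lies in $p\rmM^+$. Also, $[t]-t$ is zero for $t=1$ and positive for $t\ge2$. By induction, $r_i\in-r_{i-1}^p+p\rmM^+$. This gives the first assertion.

The second assertion is an instance of Dwork's lemma on Witt vectors, and we recall the argument. Put $d_i:=p^{-\nu(p^i)}r_i$. By \eqref{eq:nu}, the recursion \eqref{eq:rgeneral} is equivalent to
\[
w_i=\sum_{l=0}^ip^l\,d_l^{\,p^{i-l}}.
\]
So $d_0=w_0$ has a $p$-integral Fourier series. Suppose that $d_0,\dots,d_{i-1}$ do. For $l<i$ we have $d_l(pZ)\equiv d_l(Z)^p\pmod p$, and hence $p^ld_l(pZ)^{p^{i-1-l}}\equiv p^ld_l(Z)^{p^{i-l}}\pmod{p^i}$. Summing over $l$ gives
\[
p^id_i\equiv w_i(Z)-w_{i-1}(pZ)\equiv0\pmod{p^i}.
\]
Thus every $d_i$ has a $p$-integral Fourier series. By \eqref{eq:nu}, so does $p^{-\nu(j)}R_j=\prod_i d_i^{\,j_i}$.
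\end{proof}

\section{Siegel modular forms modulo $p^m$}\label{sec:siegel}

\subsection{Preliminaries}\label{sec:prelim}
We work with modules over $\rmM^+$, since this is needed for $p=2$ and gives a more general result. Let $\Gamma\subseteq\mathrm{Sp}_g(\ZZ)$ contain the principal congruence subgroup $\Gamma(N)$, where $p\nmid N$. Let $\rho$ be a representation of the group scheme $\mathrm{GL}_g$ on a free $\ZZ_{(p)}$-module $E$ of finite rank. Let $\rmN_k$ be the module of Siegel modular forms of type $\rho\otimes\det^k$ for $\Gamma$ with Fourier coefficients in $E$. For odd $p$, put $\rmN_\bullet=\bigoplus_{k\ge0}\rmN_k$. For $p=2$, let $\rmN_\bullet$ be the same sum taken over all even $k$ or over all odd $k$.

The \emph{weight polynomial} of $F=\sum_kF_k\in\rmN_\bullet$ is
\[
P_F:=\sum_k\widetilde F_k\,X^k,
\]
where $\widetilde F_k$ is the Fourier series of $F_k$ modulo $p$. It vanishes if and only if $F\in p\rmN_\bullet$, and it satisfies $P_{\Phi F}=P_\Phi P_F$ for $\Phi\in\rmM^+$. We write $Y=X^h$, so that $P_\Theta=Y^u$ and $P_\Xi=Y^{u'}$. Finally, set
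\[
\sigma:=1+\Xi+\dots+\Xi^{u-1}.
\]
Since $\sigma-u$ is a multiple of $1-\Xi$ and $p\nmid u$, the element $\sigma$ is invertible modulo every power of $1-\Xi$. If $p\equiv1\pmod4$, then $\sigma=1$.

\subsection{Weights of congruent forms}\label{sec:weights}
We start from the following result on elliptic modular forms.

\begin{proposition}[Katz \cite{Ka,Ka2}]\label{prop:katz}
Let $N\ge3$ be prime to $p$. Let $f_k$ be finitely many elliptic modular forms for $\Gamma(N)$, where $f_k$ has weight $k$ and Fourier coefficients in $\ZZ_{(p)}[e^{2\pi i/N}]$. If $\sum_kf_k\equiv0\pmod{p^m}$, then $\sum_ka^kf_k\equiv0\pmod{p^m}$ for every integer $a$ prime to $p$.
\end{proposition}

Indeed, $\sum_kf_k$ defines a function on the Igusa tower. The tower is smooth and irreducible modulo $p$ for every $p$ (see \cite[Chapter 12]{KM}), so this function vanishes modulo $p^m$ when its Fourier series does. The group $\ZZ_p^\times$ acts on the tower, and $a$ multiplies $f_k$ by $a^k$.

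As in \cite{RR}, we pass to higher degree through the Fourier--Jacobi expansion.

\begin{proposition}\label{prop:diamond}
Let $F_k\in\rmN_k$ be finitely many forms with $\sum_kF_k\equiv0\pmod{p^m}$, where $k$ may have either parity. Then $\sum_ka^kF_k\equiv0\pmod{p^m}$ for all $a\in\ZZ_p^\times$.
\end{proposition}

\begin{proof}
By continuity we may assume that $a\in\ZZ$. Choose a basis of $E$ consisting of weight vectors for the torus $\operatorname{diag}(*,1,\dots,1)$. Let $\lambda$ be the coordinate function of a basis vector of weight $b$. Write
\[
Z=\begin{pmatrix}\tau&\rT z\\z&W\end{pmatrix},\qquad T=\begin{pmatrix}t&\rT r/2\\r/2&S\end{pmatrix},
\]
with $r\in N^{-1}\ZZ^{g-1}$, and put $c_k(t,r,S)=\lambda(c(F_k;T))$. Fix $S$, a prime $\ell\ne p$, and $\mu\in N\ell^{-1}\ZZ^{g-1}$. The translate of $F_k$ by $z\mapsto z+\mu$ is modular for $\Gamma(N\ell^2)$. Restrict it to $z=0$, apply $\lambda$, and take the coefficient of $e^{2\pi i\tr(SW)}$. The result
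\[
f_k(\tau)=\sum_t\Big(\sum_rc_k(t,r,S)\,e^{2\pi i\,\rT r\mu}\Big)e^{2\pi it\tau}
\]
is an elliptic modular form of weight $k+b$ for $\Gamma(N\ell^2)$, and $\sum_kf_k\equiv0\pmod{p^m}$. By Proposition \ref{prop:katz},
\[
\sum_r\Big(\sum_ka^kc_k(t,r,S)\Big)e^{2\pi i\,\rT r\mu}\equiv0\pmod{p^m}
\]
for all $t$ and $\mu$. For given $t$ and $S$, only finitely many $r$ satisfy $T\ge0$. Choose $\ell$ so that the corresponding vectors $Nr$ are distinct modulo $\ell$. Fourier inversion on $(\ZZ/\ell)^{g-1}$ then shows that each inner sum vanishes modulo $p^m$.
\end{proof}

We combine this with Kempner's description \cite{Ke} of the polynomials that vanish identically modulo an integer.

\begin{proposition}\label{prop:kempner}
If $F\in\rmN_\bullet$ and $F\equiv0\pmod{p^m}$, then $(Y-1)^{n(m)}$ divides $P_F$.
\end{proposition}

\begin{proof}
Fix one coordinate of one Fourier coefficient, and let $c_k$ be its value on $F_k$. Write
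\[
\sum_kc_kX^k=\sum_{t=0}^{h-1}X^tf_t(Y),\qquad f_t\in\ZZ_p[Y].
\]
By Proposition \ref{prop:diamond}, this polynomial vanishes modulo $p^m$ at every $a\in\ZZ_p^\times$. It follows that $f_t(a^h)\equiv0\pmod{p^m}$ for each $t$. For odd $p$ we see this by multiplying $a$ by the $(p-1)$-st roots of unity. For $p=2$ at most one $f_t$ is nonzero. Thus $f_t(1+p^ex)\equiv0\pmod{p^m}$ for all $x\in\ZZ_p$.

Expand $f_t=\sum_j\gamma_j\prod_{i=0}^{j-1}(Y-1-p^ei)$ with $\gamma_j\in\ZZ_p$. Then
\[
f_t(1+p^ex)=\sum_j\gamma_j\,p^{ej}j!\binom xj .
\]
The $j$-th finite difference at $x=0$ gives $\gamma_jp^{\nu(j)}\equiv0\pmod{p^m}$. So $p\mid\gamma_j$ for all $j<n(m)$, and $(Y-1)^{n(m)}$ divides $f_t$ modulo $p$.
\end{proof}

The next lemma turns divisibility of $P_F$ into divisibility of $F$. Its first step is the argument of \cite{SwD} and \cite{RR}, with two forms in place of one.

\begin{lemma}\label{la:divide}
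If $F\in\rmN_\bullet$ and $(Y-1)^n$ divides $P_F$, then $\sigma^nF\in R_n\rmN_\bullet+p\rmN_\bullet$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:R} we may replace $R_n$ by $(\Theta-1)^n$. We use induction on $n$, and the case $n=0$ is trivial.

Let $n\ge1$. Since $X^h-1$ divides $P_F$, we have $\sum_{k\equiv t\pmod h}F_k\equiv0\pmod p$ for each $t$. As $u$ and $u'$ are coprime, we can multiply the $F_k$ in this sum by monomials in $\Theta$ and $\Xi$ so that all products have the same weight. The sum of the products is homogeneous and vanishes modulo $p$, so it lies in $p\rmN_\bullet$. Hence
\[
F\in(\Theta-1)\rmN_\bullet+(\Xi-1)\rmN_\bullet+p\rmN_\bullet .
\]
The forms $\Xi^u$ and $\Theta^{u'}$ have the same weight, so $\sigma(\Xi-1)=\Xi^u-1\in\Theta^{u'}-1+p\rmM^+$. Therefore $\sigma F\in(\Theta-1)F'+p\rmN_\bullet$ for some $F'\in\rmN_\bullet$, that is,
\[
\frac{Y^{uu'}-1}{Y^{u'}-1}\,P_F=(Y^u-1)\,P_{F'}.
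\]
Because $\gcd(u,u')=1$, the first factor is divisible in $\ZZ[Y]$ by the monic polynomial $(Y^u-1)/(Y-1)$. Cancelling this polynomial, we find that $(Y-1)^{n-1}$ divides $P_{F'}$. The induction hypothesis applies to $F'$.
\end{proof}

\subsection{Structure of $\rmM^{(g)}_\bullet(\ZZ/p^m)$}\label{sec:structure}
For $m\ge0$ put
\[
R_{m,j}:=p^{\max(0,\,m-\nu(j))}R_j\qquad(0\le j\le n(m)).
\]
In particular, $R_{m,0}=p^m$. Let $J'_m$ be the ideal of $\rmM^+$ generated by the $R_{m,j}$, and let $J_m:=J'_m+\langle(1-\Xi)^m\rangle$. Then $J_m\subseteq I_m$ by Proposition \ref{prop:R}, and $pJ'_{m-1}\subseteq J'_m$.

\begin{theorem}\label{thm:module}
Let $p$ be any prime, and let $\rmN_\bullet$ be as in Section \ref{sec:prelim}. For $F\in\rmN_\bullet$ the following are equivalent:
\begin{enumerate}[i)]
\item $F\equiv0\pmod{p^m}$;
\item $\sigma^tF\in J'_m\rmN_\bullet$ for some $t\ge0$;
\item $F\in J_m\rmN_\bullet$.
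\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sigma$ is invertible modulo $(1-\Xi)^m$, ii) implies iii). Since $J_m\subseteq I_m$, iii) implies i).

We show that i) implies ii) by induction on $m$. The ideal $J'_0$ is the unit ideal. Let $m\ge1$ and $n=n(m)$. By Proposition \ref{prop:kempner} and Lemma \ref{la:divide}, $\sigma^nF=R_nG+pF'$ with $G,F'\in\rmN_\bullet$. Both $F$ and $R_n$ vanish modulo $p^m$, so $F'\equiv0\pmod{p^{m-1}}$. By induction, $\sigma^tF'\in J'_{m-1}\rmN_\bullet$ for some $t$. Hence $\sigma^{n+t}F\in J'_m\rmN_\bullet$.
\end{proof}

The lower bound for the number of generators comes from the following proposition.

\begin{proposition}\label{prop:free}
Let $p$ be odd and $n=n(m)$. Then $I_m/I_1I_m$ is a free module over $\rmM^{(g)}_\bullet(\FF_p)$ with basis $R_{m,0},\dots,R_{m,n}$.
\end{proposition}

\begin{proof}
Modulo $I_1$, the element $\sigma$ equals the unit $u$. By Theorem \ref{thm:module} ii), the $R_{m,j}$ therefore generate $I_m/I_1I_m$. For the same reason, every element of $I_1I_m$ lies in $\sum_jI_1R_{m,j}$ after multiplication by a power of $\sigma$. So it suffices to show that $\sum_{j=0}^n\Phi_jR_{m,j}=0$ with $\Phi_j\in\rmM_\bullet$ forces all $\Phi_j\in I_1$.

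The weight polynomial of this sum is $\pm P_{\Phi_n}(Y^u-1)^n$, so $\Phi_n\in p\rmM_\bullet\subseteq I_1$. Suppose that some $\Phi_l\notin I_1$, and take $l<n$ maximal with this property. The terms with $j>l$ vanish modulo $p^{m+1}$. Dividing the remaining terms by $p^{m-\nu(l)}$ gives
\[
H:=\sum_{j\le l}p^{\nu(l)-\nu(j)}\Phi_jR_j\equiv0\pmod{p^{\nu(l)+1}}.
\]
We have $n(\nu(l)+1)=l+1$. By Proposition \ref{prop:kempner}, $P_H=\pm P_{\Phi_l}\cdot(X^{hu}-1)^l$ is divisible by $(X-1)^{l+1}$. Since $p\nmid hu$, the polynomial $P_{\Phi_l}$ vanishes at $X=1$. This means that $\Phi_l\in I_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:module} to $\rmN_\bullet=\rmM_\bullet$. Part a) follows from ii), because $\sigma=1$. Part b) follows from iii) and Proposition \ref{prop:one}.

We turn to c). By Proposition \ref{prop:free}, $I_m/(p^m\rmM_\bullet+I_1I_m)$ is free of rank $n$, so at least $n$ generators are needed. This settles the case $p\equiv1\pmod4$. Let $p\equiv3\pmod4$, so that $\sigma=1+\Psi$.

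Suppose that $m\ge2$, so that $n\ge2$. In $\mathcal R:=\rmM_\bullet/\langle p^m,R_n\rangle$ the elements $p$ and $R_1=\vartheta_1-1$ are nilpotent. So is $1-\Psi^2$, which lies in $1-\vartheta_1^v+p\rmM_\bullet$. For large $t\ge m$ we obtain
\[
\mathcal R=\mathcal R/\langle(1-\Psi)^t\rangle\times\mathcal R/\langle(1+\Psi)^t\rangle .
\]
In the first factor $\sigma$ is a unit, so the image of $I_m$ is generated by $R_{m,1},\dots,R_{m,n-1}$. In the second factor $R_{m,1}+(1-\Psi)^t\in I_m$ is a unit. Hence the $n$ elements $R_{m,1}+(1-\Psi)^t$, $R_{m,2},\dots,R_{m,n}$ generate $I_m/p^m\rmM_\bullet$.

Suppose that $m=1$. By b), two generators suffice. If $\Psi$ can be chosen of weight $p-1$, then $\vartheta_1-\Psi^2\in p\rmM_\bullet$, and $1-\Psi$ alone generates. Conversely, let $\Phi$ generate $I_1/p\rmM_\bullet$. Then $P_\Phi$ divides $Y^2-1$ and $Y^v-1$, and so it divides $Y-1$. By Proposition \ref{prop:kempner} it is also divisible by $Y-1$. Formal Fourier series over $\FF_p$ form an integral domain, so $P_\Phi=\gamma\,(X^{p-1}-1)$ for a nonzero series $\gamma$. The series $-\gamma$ is the reduction of a form of weight $0$, and so it is a constant. Thus a multiple of the component of $\Phi$ of weight $p-1$ is congruent to $1$ modulo $p$.

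Finally, every form of level one and weight $k<g/2$ is a linear combination of theta series of even unimodular lattices of rank $2k$ (see \cite[Anhang IV]{Fr}). Such lattices exist only if $4\mid k$. Hence $\rmM_{p-1}=0$ if $p\equiv3\pmod4$ and $g>2p-2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weights}]
The inequality follows from Proposition \ref{prop:kempner}. To see that it is sharp, let $\rmM^\circ$ be the subring spanned by the weights divisible by $h$, and put $W_\kappa:=\bigoplus_{i=0}^{n-1}\rmM_{h(\kappa+i)}$. We claim that for $0\le m'\le m$, each $\Phi\in\rmM^\circ$ is congruent modulo $p^{m'}$ to an element of $W_\kappa$ for all large $\kappa$.

The claim is trivial for $m'=0$, and we use induction on $m'$. Multiplication by $\Theta^{p^m}\equiv1\pmod{p^m}$ maps $W_\kappa$ into $W_{\kappa+up^m}$. So it is enough to find one suitable $\kappa$ in each class modulo $up^m$. Modulo $(Y-1)^n$, every power of $Y$ is an $\FF_p$-linear combination of $Y^\kappa,\dots,Y^{\kappa+n-1}$. For large $\kappa$ we can therefore multiply the components of $\Phi$ by polynomials in $\Theta$ and $\Xi$ to get a $G\in W_\kappa$ such that $(Y-1)^n$ divides $P_{\Phi-G}$. We apply Lemma \ref{la:divide}, keep only the weights divisible by $h$, and use that $\sigma$ is invertible modulo $(1-\Xi)^m$. This gives $\Phi\equiv G+p\Phi'\pmod{p^m}$ with $\Phi'\in\rmM^\circ$. The claim follows from the induction hypothesis for $\Phi'$, after increasing $\kappa$ within its class.

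Now take a large $\kappa$ divisible by $p^n$. There are $G\in W_\kappa$ and $G'\in W_{\kappa+1}$ with $G\equiv G'\equiv1\pmod{p^m}$. By Proposition \ref{prop:kempner}, $P_G\equiv1\equiv Y^\kappa$ modulo $(Y-1)^n$, so $P_G=Y^\kappa$. The component of $G-G'$ of weight $h\kappa$ is therefore congruent to $1$ modulo $p$. All weights in the congruence $G-G'\equiv0\pmod{p^m}$ lie between $h\kappa$ and $h(\kappa+n)$.
\end{proof}

\subsection{The prime $2$}\label{sec:two}
We recall a property of the Hecke operator $T(p)$ that holds for every prime. In the usual normalization, $c(\Phi|T(p);T)$ is the sum of $c(\Phi;pT)$ and of other coefficients of $\Phi$ multiplied by $\pm p^{i(k-g)+i(i-1)/2}$, where $1\le i\le g$ (see \cite[Kapitel IV]{Fr}). For $k>g$ the operator thus preserves $\rmM_k$, and
\begin{equation}\label{eq:hecke}
c(\Phi|T(p);T)\equiv c(\Phi;pT)\pmod p .
\end{equation}
As in \cite{Se} and \cite{BN3}, we use \eqref{eq:hecke} to extract $p$-th roots modulo $p$.

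Let $p=2$. For a form $\Phi$ of odd weight, set $\Phi^\sharp:=(\vartheta_1^g\,\Phi)^2\,|\,T(2)$. This form has even weight, and $\Phi^\sharp\equiv\Phi\pmod2$ by \eqref{eq:hecke}. Let $\rmM^-$ be the $\rmM^+$-module spanned by the forms of odd weight. It is zero if $g$ is odd.

\begin{theorem}\label{thm:two}
Let $p=2$, let $g$ and $m$ be arbitrary, and let $\Phi_i$ be homogeneous generators of $\rmM^-$. Then $I_m\cap\rmM^+=J_m$, and
\[
I_m=J_m\rmM_\bullet+\sum_iJ_{m-1}\,(\Phi_i-\Phi_i^\sharp).
\]
\end{theorem}

\begin{proof}
The first equality is Theorem \ref{thm:module} for $\rmN_\bullet=\rmM^+$. In the second, the right side is contained in $I_m$. Conversely, let $F=F^++F^-\in I_m$ with $F^\pm\in\rmM^\pm$. Proposition \ref{prop:diamond} with $a=-1$ gives $F^-\equiv0\pmod{2^{m-1}}$. By Theorem \ref{thm:module} for $\rmN_\bullet=\rmM^-$, we have $F^-=\sum_iH_i\Phi_i$ with $H_i\in J_{m-1}$. Then $F-\sum_iH_i(\Phi_i-\Phi_i^\sharp)$ lies in $I_m\cap\rmM^+=J_m$.
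\end{proof}

\subsection{Geometric modular forms}\label{sec:geometric}
Let $\Ab$ be a smooth toroidal compactification, over $\ZZ_{(p)}$, of the moduli stack of principally polarized abelian varieties of dimension $g$. Let $\omega$ be the determinant of the Hodge bundle. Put $\rmG_k(R)=H^0(\Ab\otimes R,\omega^k)$ and $\rmG_\bullet(R)=\bigoplus_{k\ge0}\rmG_k(R)$. We use the following facts from Faltings and Chai \cite[Chapters IV and V]{FC}.
\begin{enumerate}[(i)]
\item $\Ab$ is a smooth proper Deligne--Mumford stack with geometrically irreducible fibers, and some power $\omega^b$ with $b\ge1$ is generated by global sections.
\item Geometric forms have Fourier series, which are compatible with products and with base change. A form of given weight is determined by its Fourier series, and $\rmG_k(\ZZ_{(p)})=\rmM_k$.
\end{enumerate}

\begin{proposition}\label{prop:lift}
Every $F\in\rmG_k(\FF_p)$ has the same Fourier series as the reduction of a form in $\rmM_{k'}$, for some $k'\equiv k\pmod{p-1}$. If $p=2$, then $k'$ can be taken to be even.
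\end{proposition}

\begin{proof}
The sections of $\omega^b$ define a proper morphism $\pi$ from $\Ab$ to a projective space $\mathbb P$ over $\ZZ_{(p)}$. The sheaves $R^i\pi_*\omega^r$ are coherent \cite[Th\'eor\`eme 15.6]{LMB}. By Serre vanishing and the Leray spectral sequence, $H^1(\Ab,\omega^{r+bt})$ embeds into $H^0(\mathbb P,(R^1\pi_*\omega^r)(t))$ for $0\le r<b$ and large $t$. The $p$-power torsion of a coherent sheaf has bounded exponent. So there are $a\ge1$ and $k_0>g$ such that $p^a$ kills the torsion of $H^1(\Ab,\omega^l)$ for all $l\ge k_0$.

After multiplying $F$ by a power of $A$, we may assume that $k\ge k_0$. Put $k'=p^ak$. \'Etale locally, $F$ lifts to a section of $\omega^k$. The $p^a$-th powers of two such lifts agree modulo $p^{a+1}$, so these powers glue to a form $F'\in\rmG_{k'}(\ZZ/p^{a+1})$ that reduces to $F^{p^a}$. Let $\delta_j$ be the connecting map of the exact sequence
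\[
0\longrightarrow\omega^{k'}\xrightarrow{\ p^j\ }\omega^{k'}\longrightarrow\omega^{k'}/p^j\longrightarrow0 .
\]
The class $\delta_{a+1}(F')$ is torsion, so $\delta_1(F^{p^a})=p^a\delta_{a+1}(F')=0$. Therefore $F^{p^a}$ is the reduction of some $\Phi\in\rmM_{k'}$. The Fourier series of $F^{p^a}$ is that of $F$ with $Z$ replaced by $p^aZ$. By \eqref{eq:hecke}, the form $\Phi|T(p)^a$ has the required Fourier series.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
By Proposition \ref{prop:lift}, Fourier expansion maps $\rmG_\bullet(\FF_p)$ onto $\rmM^{(g)}_\bullet(\FF_p)$. The kernel contains $1-A$. Conversely, let $\sum_kF_k$ be in the kernel. Then so is the partial sum over each class of weights modulo $p-1$. This is trivial for $p=2$, and for odd $p$ it follows from Propositions \ref{prop:lift} and \ref{prop:kempner}. Modulo $1-A$, such a partial sum equals a homogeneous form with zero Fourier series, and that form vanishes by (ii). This proves the isomorphism.

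The ring $\rmG_\bullet(\FF_p)$ consists of the global functions on the total space of $\omega^{-1}$ over $\Ab\otimes\FF_p$. This stack is smooth and connected, so the ring is normal. The algebra
\[
\mathcal B:=\rmG_\bullet(\FF_p)[A^{-1}][X]/\langle X^{p-1}-A\rangle
\]
is \'etale over it, and hence also normal. It is graded, and $X$ is a unit of degree one. So $\mathcal B=\mathcal B_0[X,X^{-1}]$, where $\mathcal B_0\cong\mathcal B/\langle X-1\rangle\cong\rmM^{(g)}_\bullet(\FF_p)$. It follows that $\rmM^{(g)}_\bullet(\FF_p)$ is normal. It is a domain because it is a ring of Fourier series over $\FF_p$.

Finally, let $F\in\rmG_k(\ZZ/p^m)$, where $p$ is odd or $k$ is even. We show by induction on $m$ that $\Theta^tF$ is the reduction of a form in $\rmM_{k+hut}$ for all large $t$. Proposition \ref{prop:lift} gives a form of weight $k'\equiv k\pmod h$ with the same Fourier series as $F$ modulo $p$. For large $t$, we multiply it by a monomial in $\Theta$ and $\Xi$ to get a form $\Phi$ of weight $k+hut$. By (ii), $\Theta^tF-\Phi$ vanishes modulo $p$, which settles the case $m=1$. If $m>1$, flatness gives $\Theta^tF-\Phi=pF'$ with $F'\in\rmG_{k+hut}(\ZZ/p^{m-1})$, and the induction hypothesis applies to $F'$. To finish, take $t$ divisible by $p^m$, so that $\Theta^t\equiv1\pmod{p^m}$.
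\end{proof}

\subsection{Examples}\label{sec:examples}
Let $p=5$. Then $L_1$ is the lattice $E_8$, and $L_2$ is an even unimodular lattice of rank $48$ containing $A_{24}^2$. For $m=6$ we have $n=5$. In every degree, the congruences modulo $5^6$ are generated by
\[
5^{6-j}(\vartheta_1-1)^j\quad(0\le j\le4)\qquad\text{and}\qquad 5^4(\vartheta_2-1)-(\vartheta_1-1)^5 .
\]
The weight polynomial of the last element is $-(Y-1)^5$, so this element does not lie in $I_1^6$. Powers of the relation modulo $5$ therefore do not account for all congruences modulo $5^6$.

Let $p=7$ and $m=1$. Then $L_1$ is a Niemeier lattice containing $A_6^4$, and $\vartheta_1$ has weight $12$. The theorem of Raum and Richter covers the degrees $g\le4$. For all $g\le14$, Proposition \ref{prop:one} gives a form $\Psi\equiv1\pmod7$ of weight $18$, and
\[
\rmM^{(g)}_\bullet(\FF_7)\cong\big(\rmM_\bullet\otimes\FF_7\big)/\langle1-\vartheta_1,\ 1-\Psi\rangle .
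\]
For $g=13$ and $g=14$ this ideal is not principal.

\begin{thebibliography}{99}

\bibitem{BN1} S.~B\"ocherer and S.~Nagaoka. On mod $p$ properties of Siegel modular forms. \emph{Math. Ann.}, \textbf{338}:421--433, 2007.

\bibitem{BN2} S.~B\"ocherer and S.~Nagaoka. Congruences for Siegel modular forms and their weights. \emph{Abh. Math. Semin. Univ. Hambg.}, \textbf{80}:227--231, 2010.

\bibitem{BN3} S.~B\"ocherer and S.~Nagaoka. On $p$-adic properties of Siegel modular forms. arXiv:1305.0604.

\bibitem{FC} G.~Faltings and C.-L.~Chai. \emph{Degeneration of abelian varieties}. Springer, 1990.

\bibitem{Fr} E.~Freitag. \emph{Siegelsche Modulfunktionen}. Springer, 1983.

\bibitem{Ich} T.~Ichikawa. Congruences between Siegel modular forms. \emph{Math. Ann.}, \textbf{342}:527--532, 2008.

\bibitem{Ka} N.~Katz. Higher congruences between modular forms. \emph{Ann. of Math. (2)}, \textbf{101}:332--367, 1975.

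\bibitem{Ka2} N.~Katz. $p$-adic $L$-functions via moduli of elliptic curves. In \emph{Algebraic geometry (Arcata, 1974)}, Proc. Sympos. Pure Math. \textbf{29}, pages 479--506. Amer. Math. Soc., 1975.

\bibitem{KM} N.~Katz and B.~Mazur. \emph{Arithmetic moduli of elliptic curves}. Princeton University Press, 1985.

\bibitem{Ke} A.~Kempner. Polynomials and their residue systems. \emph{Trans. Amer. Math. Soc.}, \textbf{22}:240--288, 1921.

\bibitem{LMB} G.~Laumon and L.~Moret-Bailly. \emph{Champs alg\'ebriques}. Springer, 2000.

\bibitem{Na1} S.~Nagaoka. Note on mod $p$ Siegel modular forms. \emph{Math. Z.}, \textbf{235}:405--420, 2000.

\bibitem{Na2} S.~Nagaoka. Note on mod $p$ Siegel modular forms II. \emph{Math. Z.}, \textbf{251}:821--826, 2005.

\bibitem{RR} M.~Raum and O.~Richter. The structure of Siegel modular forms modulo $p$ and $U(p)$ congruences. \emph{Math. Res. Lett.}, \textbf{22}:899--928, 2015. arXiv:1312.5590.

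\bibitem{Se} J-P.~Serre. Formes modulaires et fonctions z\^eta $p$-adiques. In \emph{Modular functions of one variable III}, Lecture Notes in Math. \textbf{350}, pages 191--268. Springer, 1973.

\bibitem{Sk} N-P.~Skoruppa. Reduction mod $\ell$ of theta series of level $\ell^n$. arXiv:0807.4694.

\bibitem{SwD} H.~P.~F.~Swinnerton-Dyer. On $l$-adic representations and congruences for coefficients of modular forms. In \emph{Modular functions of one variable III}, Lecture Notes in Math. \textbf{350}, pages 1--55. Springer, 1973.

\bibitem{We} R.~Weissauer. Siegel modular forms mod $p$. arXiv:0804.3134.

\end{thebibliography}

\end{document}
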